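\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\CP}{\mathbb{CP}^1}

\begin{document}

\title{Grafting and Existence Problems for Plane Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pakovich found necessary conditions for the existence of plane graphs whose vertex and face degrees are divisible by prescribed integers with at most two exceptions, and asked which lists of degrees actually occur. We answer this question for every Platonic triple other than $(2,2,2)$, $(2,2,3)$, $(2,2,4)$, and, when there are no exceptions, for every triple other than $(2,2,3)$. We also solve his problem on the graphs with three exceptions that correspond to generalized Latt\`es maps.
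\end{abstract}

\maketitle

\section{Introduction}

Divisibility conditions on the vertex and face degrees of a plane graph impose restrictions that do not follow from Euler's formula. For example, Gr\"unbaum \cite{gru} and Fisk \cite{fisk} showed that if all vertex degrees of a spherical triangulation are divisible by $3$, $4$, or $5$, then the number of vertices is congruent to $2$ modulo $2$, $4$, or $10$, respectively. Graphs with one or two exceptional degrees were studied by Gr\"unbaum, Malkevitch \cite{mal}, and Izmestiev \cite{izm}. Recently, Pakovich \cite{pak}, building on \cite{pak2}, derived these results and several new ones from factorizations of Belyi functions. The conditions obtained in this way are necessary ones, and \cite[Problem 8.1]{pak} asks for an exact description of the possible degrees. This description is the subject of the present paper.

All graphs below are connected and plane; loops and multiple edges are allowed. A \emph{passport} $\Pi=(\Pi_1,\Pi_2,\Pi_3,n)$ consists of three partitions of $n$ with $n+2$ parts in total. It is \emph{realizable} if these partitions list the black degrees, the white degrees, and the halved face degrees of a bicolored graph or, equivalently, the multiplicities over $0,1,\infty$ of a Belyi function on the sphere (see \cite{lz}). Ordinary graphs correspond to the case where $\Pi_2$ consists of twos; then $\Pi_1$ and $\Pi_3$ are the lists of vertex and face degrees.

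A triple of integers $k_1,k_2,k_3\geq2$ is \emph{Platonic} if $\sum 1/k_i>1$. We then define $N$ by $2/N=\sum1/k_i-1$. Up to order, the Platonic triples are the \emph{dihedral} ones $(2,2,r)$, with $N=2r$, and the \emph{polyhedral} ones $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, with $N=12,24,60$. We say that a part $a$ of $\Pi_i$ has \emph{class} $i$, \emph{order} $k_i$, and \emph{angle} $a/k_i$, and we call it \emph{exceptional} if its angle is not an integer. A passport with exactly $j$ exceptional parts is \emph{$j$-uniform of type} $(k_1,k_2,k_3)$, or \emph{uniform} if $j=0$. There are no $1$-uniform graphs \cite{pak}. We say that a partition \emph{can be halved} if it splits into two lists with equal sums.

Our first result is a converse to \cite[Theorem 1.1]{pak}. Note that if the three numbers $\gcd\Pi_i$ exceed one, then they form a Platonic triple.

\begin{theorem}\label{t1}
Let $\Pi$ be a passport with $k_i=\gcd\Pi_i\geq2$ for $i=1,2,3$, and assume that $(k_1,k_2,k_3)$ is not a permutation of $(2,2,3)$. Then $\Pi$ is realizable if and only if the following conditions hold:
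\begin{enumerate}[label={\rm\arabic*)}]
\item The number $s=n/N$ is an integer.
\item No part has angle greater than $s$.
\item Every $\Pi_i$ with $2k_i=N$ can be halved.
\end{enumerate}
\end{theorem}

The third condition is void for polyhedral types. For instance, let $k=3,4,5$ and $c=2,4,10$, respectively. Then a list of $v$ positive multiples of $k$ with sum $6v-12$ is the degree list of a spherical triangulation if and only if $c$ divides $v-2$ and no entry exceeds $k(v-2)/c$. For the type $(2,2,3)$ the statement of the theorem is false (see Section \ref{s8}).

To state the next result, we write $a^*$ for an unspecified number of entries equal to $a$. We call a passport \emph{hexagonal} if, up to the order of the partitions, it has one of the forms
\begin{gather*}
((2^*),(3^*,1),(6^*,3,1),n),\qquad ((2^*),(3^*),(6^*,3,2,1),n),\\
((2^*,1),(3^*,1),(6^*,1),n),\qquad ((2^*,1),(3^*),(6^*,2,1),n).
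\end{gather*}
By results of Pascali and Petronio \cite{pp}, such a passport is realizable exactly when $n$ is \emph{Loeschian}, that is, of the form $a^2+ab+b^2$ with $a,b\in\mathbb Z$. We say that the two classes of order $3$ of the type $(2,3,3)$ are \emph{opposite} to each other, and that every other class of a polyhedral type is opposite to itself.

\begin{theorem}\label{t2}
Let $\Pi$ be a $2$-uniform passport whose exceptional parts $u,v$ have angles $\alpha,\alpha'$, and set $\delta=n/N$.
\begin{enumerate}[label={\bf\Roman*.}]
\item Assume that the type is polyhedral. If $\Pi$ is not hexagonal, then it is realizable if and only if one of the following conditions holds:
\begin{enumerate}[label={\rm(\Alph*)}]
\item The classes of $u,v$ are opposite, and $\delta-\alpha$ and $\delta-\alpha'$ are non-negative integers.
\item The classes of $u,v$ coincide, and $\delta$ and $\delta-\alpha-\alpha'$ are non-negative integers.
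\end{enumerate}
If $\Pi$ is hexagonal, then it is realizable if and only if $n$ is Loeschian.
\item Assume that the type is $(2,2,r)$ with $r\geq5$, and that $u,v$ lie in $\Pi_3$. Then $\Pi$ is realizable if and only if $\Pi_3$ can be halved.
\item Assume that the type is $(2,2,r)$ with $r=\gcd\Pi_3\geq5$, and set $s=n/r$. Then $\Pi$ is realizable if and only if the following conditions hold:
\begin{enumerate}[label={\rm\arabic*)}]
\item $\max(u,v)\leq s$ if $s$ is odd, and $u+v\leq s$ if $s$ is even.
\item If all other parts of $\Pi_1$ and $\Pi_2$ equal $2$, then neither of the following occurs: $|u-v|=2$ and $\Pi_3=(c,c,b^*)$ for some $b,c$; or $u=v\geq3$ and $\Pi_3=(c,c',b^*)$ with $b=|c\pm c'|$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Parts II and III cover all $2$-uniform passports of type $(2,2,r)$ with $r\geq5$. Indeed, $\Pi_1$ and $\Pi_2$ together contain an even number of odd parts, and if $\Pi_3$ has no exceptional part, then $r$ may be replaced by $\gcd\Pi_3$.

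Our last result solves \cite[Problem 8.2]{pak}, which concerns passports of generalized Latt\`es maps.

\begin{theorem}\label{t3}
Let $\Pi$ be a $3$-uniform passport of type $(2,3,l)$, $l\in\{3,4,5\}$. Assume that either each partition contains an exceptional part, or $l=3$, one exceptional part lies in $\Pi_1$, and two lie in $\Pi_2$. Then $\Pi$ is realizable, unless it is hexagonal and $n$ is not Loeschian.
\end{theorem}

These theorems are instances of the Hurwitz existence problem (see \cite{eks}), which was recently settled in prime degree by Song, Wen, and Zhang \cite{swz}. The closest earlier results concern passports in which nearly all angles equal one. The $2$-Platonic passports, where this holds for all parts but two, are classified in \cite{pak}. Adrianov and Kreines \cite{ak} proved Theorem \ref{t3} for $l=3$ when all non-exceptional parts have angle one, and announced analogous results for $l=4,5$. Here the number of other angles is unrestricted.

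Our main tool is gluing spherical surfaces along slits. This operation is classical: it underlies Klein's description of spherical triangles \cite{kle}, it is used in the work of Mondello and Panov on cone metrics \cite{mp}, and it was applied to the Hurwitz problem in \cite{ak,wei}. The difficulty in our setting is that all branch points must lie over the few special points of a Platonic solid. Conditions (A) and (B) make explicit the restrictions given by the factorizations in \cite[Section 7]{pak}; compare also \cite{ere}. For dihedral types we use theorems of Song and Xu \cite{sx} and of Gendron and Tahar \cite{gt}. In particular, Part III of Theorem \ref{t2} is a fairly direct consequence of the latter.

The paper is organized as follows. In Section \ref{s2}, we describe Belyi functions as spherical surfaces, and in Section \ref{s3} we prove three lemmas. Theorem \ref{t1} is proved in Section \ref{s4}, Theorem \ref{t2} in Sections \ref{s5} and \ref{s6}, and Theorem \ref{t3} in Section \ref{s7}. In Section \ref{s8}, we discuss the cases that remain open.

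\section{Belyi functions and spherical surfaces}\label{s2}

Fix a Platonic triple. Let $S$ be the unit sphere, $\Gamma$ the corresponding rotation group of order $N$, and $\theta:S\to\CP$ the quotient map, normalized to have multiplicities $k_1,k_2,k_3$ over $0,1,\infty$.

By a \emph{surface} we mean an oriented sphere $X$ with a branched covering $f:X\to\CP$ unbranched outside $\{0,1,\infty\}$. By the Riemann existence theorem, $f$ is a Belyi function for a suitable complex structure. The points over $0,1,\infty$ are called \emph{marked}. They correspond to the parts of the passport, and so have classes and angles. A marked point of angle one is called \emph{regular}. Thus $(S,\theta)$ has $N/k_i$ marked points of class $i$, all of them regular. This number is at least four for polyhedral types, and for these types antipodal marked points have opposite classes.

The branches of $\theta^{-1}\circ f$ are called \emph{developments}. They induce a spherical metric on $X$, with cone angle $2\pi a$ at a marked point of angle $a$. Conversely, a sphere glued from polygons in $S$ by elements of $\Gamma$ is a surface, provided that its cone points are marked.

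Since a passport has $n+2$ parts, its angles satisfy
\begin{equation}\label{eu}
\sum(a-1)=\frac{2n}{N}-2 .
\end{equation}
Hence a passport is determined by its parts of angle different from one, and to realize it we only need a surface with the corresponding non-regular points. A part, or a marked point, of integer angle $a\geq2$ is called a \emph{node} of \emph{excess} $a-1$. The total excess of the nodes of $\Pi$ is denoted by $w$, and the total excess of its nodes of class $i$ by $w_i$.

Our constructions raise angles one unit at a time. The amount by which the angle of a point has still to be raised is its \emph{demand}. To \emph{place} a node means to choose a regular point of its class and to give this point a demand equal to the excess.

All arcs below are piecewise smooth, simple arcs or simple loops with marked ends and no marked interior points. An arc passing through other regular points is tacitly pushed off them. Arcs are called disjoint if they meet only at their ends. An arc is \emph{admissible} if its development is a simple arc with distinct ends. An admissible arc is \emph{radial} if, along its development, the distance from the initial point strictly increases and stays below $\pi$. A \emph{window} is an open disc in $X$ on which a development is injective. An arc in a window, whose ends may be corners of the window, is admissible as soon as these ends develop to distinct points.

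Let $\gamma\subset X$ and $\gamma'\subset X'$ be admissible arcs with the same development, and assume that $\gamma'$ is not a loop. Slit the two surfaces along these arcs and glue the banks crosswise. Since this inserts the disc $X'\setminus\gamma'$ into $X$, the result is again a surface. The angles at corresponding ends are added, and all other angles are unchanged. Arcs disjoint from $\gamma$ survive, and so does $\gamma$ itself, as either of its banks.

For $X'=S$, this operation is called \emph{grafting} along $\gamma$. It raises the angle at each end by one, and so by two if $\gamma$ is a loop. The inserted disc is called the \emph{new sheet}. It is a window with two corners, and it contains a regular copy of every marked point of $S$ other than the two ends of the slit.

Finally, let $P\in S$ be a marked point of order $k$, and let $0<\sigma\leq1$ with $\sigma k\in\mathbb Z$. The \emph{football} $F_\sigma$ is the lune of angle $2\pi\sigma$ with vertices $\pm P$, with its sides identified by a rotation. It is a surface with two \emph{poles} of angle $\sigma$, and it becomes a window when cut along a meridian. For $\sigma<1$, the parallel through a non-polar marked point is an admissible loop. The number of non-polar marked points of a given class in $F_\sigma$ is $\sigma$ times the corresponding number in $S$. For polyhedral types, it is therefore at least two, except in the following cases, where it equals one:
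\begin{equation}\label{def}
\begin{gathered}
\text{type }(2,3,3),\ \sigma=1/3,\ \text{a class of order }3;\\
\text{type }(2,3,4),\ \sigma=1/4,\ \text{the class of order }4.
\end{gathered}
\end{equation}

\section{Grafting and splitting}\label{s3}

The following lemma is used in all our main results.

\begin{lemma}\label{graft}
Let $\gamma$ be an admissible arc with ends $p,q$, possibly equal, and let $b,c\geq1$ be integers. Consider a possibly empty list of nodes of excesses $d_1,\dots,d_m$, whose classes have at least four marked points in $S$. Assume that $D=b+c+\sum d_j$ is even and that
\[
b\leq D/2,\qquad c\leq D/2,\qquad d_j<D/2\quad(1\leq j\leq m).
\]
Then, by a sequence of graftings, one can raise the angles at the ends of $\gamma$ by $b$ and $c$ and create the given nodes, without any other change to the list of non-regular points.
\end{lemma}

We will often use the fact that the inequalities $d_j<D/2$ are automatic if one of $b,c$ equals $D/2$, or if one of $b,c$ is at least $\max d_j$.

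\begin{proof}
We use induction on $D$. Graft once along $\gamma$, and replace $b,c,D$ by $b-1,c-1,D-2$. Now all the numbers $b,c,d_j$ are at most $D/2$, and we may assume that $D>0$. The new sheet contains at least two regular points of each class that occurs in the list.

If $b=c=0$, the list has at least two nodes. Place the two largest in the new sheet, join them by an arc there, and apply the induction hypothesis. If exactly one of $b,c$ vanishes, the list is not empty. Place the largest node in the new sheet, join it to the corner with positive demand, and apply the induction hypothesis.

Assume that $b,c\geq1$. If all $d_j<D/2$, the induction hypothesis applies to $\gamma$. Otherwise, let $d_1=D/2$. Place this node at a point $z$ of the new sheet, and join $z$ to the two corners by disjoint arcs. Graft $c$ times along $zq$. The demand of $z$ is then $b+d_2+\dots+d_m$, which is half of the remaining total. Hence the induction hypothesis applies to $zp$.
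\end{proof}

The next lemma is a standard factorization of a cycle; it is used in a similar way in \cite{sx}.

\begin{lemma}\label{split}
Let $\psi$ be a branched covering of spheres. Assume that the only critical point over $Q_1$ has multiplicity $1+d_1+\dots+d_m$, where $d_j\geq1$, and that $Q_2$ is not a critical value. Then this critical point can be replaced by critical points of multiplicities $d_1+1,\dots,d_m+1$ lying over $\{Q_1,Q_2\}$, without changing the rest of the ramification.
\end{lemma}

\begin{proof}
Take a disc $U$ containing $Q_1,Q_2$ and no other critical values. The component of $\psi^{-1}(U)$ containing the critical point is a disc of degree $1+\sum d_j$ over $U$. Consider a path with $m$ vertices, and attach leaves so that their degrees become $d_j+1$. This plane tree has $1+\sum d_j$ edges, so it defines a covering of $U$ by a disc of the same degree, branched only over $Q_1,Q_2$. Substitute this covering for the original component.
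\end{proof}

For completeness, we include a proof of the result from \cite{pp} quoted above.

\begin{lemma}\label{hex}
A hexagonal passport is realizable if and only if $n$ is Loeschian.
\end{lemma}

\begin{proof}
Let $\omega=e^{2\pi i/3}$, and let $G$ be the group of maps $z\mapsto\zeta z+t$ with $\zeta^6=1$ and $t\in\mathbb Z[\omega]$. The orbifold $\mathbb C/G$ is a sphere with cone points of orders $2,3,6$. The hexagonal passports are exactly the possible passports of its coverings by an orbifold of the same signature, and the four forms are distinguished by $n$ modulo $6$. Such coverings correspond to subgroups of index $n$ in $G$ that contain a rotation of order $6$. The translations in such a subgroup form an ideal of index $n$ in $\mathbb Z[\omega]$, and every non-zero ideal arises in this way. Since all ideals are principal, their indices are the Loeschian numbers.
\end{proof}

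\section{Uniform graphs}\label{s4}

We need the following special case of \cite[Theorem 1.1]{sx}. Here and below, $\ell(\lambda)$ is the number of parts of $\lambda$.

\begin{theorem}[Song--Xu]\label{songxu}
Let $\lambda,\mu$ be partitions of $s$ whose parts, taken together, have greatest common divisor one. Let $m_1,\dots,m_j$ be positive integers smaller than $s$ with sum $\ell(\lambda)+\ell(\mu)-2>0$. Then there is a rational function with branch data $\lambda,\mu,(m_1+1,1^*),\dots,(m_j+1,1^*)$.
\end{theorem}

Recall that critical values can be moved to any distinct points by a homeomorphism of the target.

\begin{proof}[Proof of Theorem \ref{t1}]
If $f$ realizes $\Pi$, then $f=\theta\circ\psi$ for a rational function $\psi$, by \cite[Theorem 3.1]{pak}. So $s=\deg\psi$, and the angles of class $i$ split into $N/k_i$ partitions of $s$. This gives the three conditions.

Conversely, assume that the conditions hold. By \eqref{eu}, $w_1+w_2+w_3=2s-2$. Every class has either two or at least four marked points in $S$, so one of the following cases occurs.

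\emph{Case 1: $w_i\leq s-1$ for all $i$.} Choose marked points $P_1,P_2,P_3\in S$ of the three classes and join them by three disjoint arcs. Graft $s-1-w_i$ times along the arc not containing $P_i$. We obtain a surface with $f=\theta\circ\psi$, in which $P_i$ has angle $w_i+1$ and all other marked points are regular. Since every class has a second marked point in $S$, Lemma \ref{split} produces the required nodes.

\emph{Case 2: $w_i\geq s$ for a class with two marked points,} say for $i=3$. By the third condition, the angles of this class split into two partitions $\lambda,\mu$ of $s$. Their greatest common divisor is one because $k_3=\gcd\Pi_3$. We have
\[
w_1+w_2=\ell(\lambda)+\ell(\mu)-2\leq s-2 .
\]
This number is positive, since otherwise $\lambda=\mu=(s)$ and $s=1$. Theorem \ref{songxu} gives a function $\psi$ with the partitions $\lambda,\mu$ over the two points of class $3$, and with $(w_i+1,1^*)$ over a point of class $i$ for $i=1,2$. Apply Lemma \ref{split} and compose with $\theta$.

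\emph{Case 3: $w_i\geq s$ for a class with at least four marked points.} Then at most one class $j$ has fewer than four marked points. If there is such a class and $w_j>0$, replace its nodes by one node of excess $w_j\leq s-2$, and call this the first node. Otherwise, let the first node be a largest one. All excesses are at most $s-1$ and their sum is $2s-2$. Place the first node and a largest of the remaining ones on $S$, join them by an arc, and apply Lemma \ref{graft}. Finally, if nodes were merged, separate them by Lemma \ref{split}.
\end{proof}

\section{2-uniform graphs of polyhedral type}\label{s5}

In this section, we prove Part I of Theorem \ref{t2}. We denote by $x,y$ the points corresponding to $u,v$. By Lemma \ref{hex}, we may assume that $\Pi$ is not hexagonal. Equality \eqref{eu} reads
\[
2\delta=\alpha+\alpha'+w .
\]

\subsection{Necessity}
Let $f$ realize $\Pi$. A development $\varphi$ continues along every path in $X\setminus\{x,y\}$. Its monodromy group is cyclic, generated by a rotation of some order $e\geq2$, and $x,y$ develop to fixed points of this rotation. Take a coordinate $z$ on $S$ in which the fixed points are $0,\infty$. Then $\theta=\widehat\theta(z^e)$ and $f=\widehat\theta\circ\psi$, where $\psi=\varphi^e$ is a rational function of degree $e\delta$. The multiplicity of $\psi$ at a zero or a pole is $e$ times the angle. Thus the angles of the zeros add up to $\delta$, and so do the angles of the poles. We obtain (A) if $\psi(x)\neq\psi(y)$, and (B) if $\psi(x)=\psi(y)$.

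\subsection{Sufficiency of (A)}
Write $\alpha=\sigma+d_x$ and $\alpha'=\sigma+d_y$, where $0<\sigma<1$ and $d_x\geq d_y\geq0$ are integers. The total demand $D=d_x+d_y+w=2(\delta-\sigma)$ is even, and $d_x\leq D/2$. We start with the football $F_\sigma$ with poles $x,y$. If $w=0$, then $d_x=d_y$, and we graft $d_x$ times along a meridian. Otherwise, let $d$ be the largest excess of a node, and let $p$ be a non-polar point of the class of this node.

If $d_y\geq1$ and $d<D/2$, apply Lemma \ref{graft} to a meridian $xy$.

In the remaining cases with $d_x\geq1$, we have $d_y=0$ or $d\geq D/2$. Place the largest node at $p$. Graft $d_y$ times along the meridian segment $yp$ and $\max(0,d-D/2)$ times along the parallel through $p$. If $d<D/2$, this changes nothing. If $d\geq D/2$, the demand of $p$ becomes $d_x+w-d$, which is half of the remaining total. In both cases Lemma \ref{graft} applies to the meridian segment $xp$.

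Let now $d_x=d_y=0$, so that $D=w$. If $d\geq2$ and all other excesses are smaller than $w/2$, apply Lemma \ref{graft} to the parallel through $p$, with $b=\lceil d/2\rceil$ and $c=\lfloor d/2\rfloor$. Otherwise, either there are exactly two nodes and their excesses are equal, or there is an even number of nodes, all of excess one. If two of the nodes can be placed at distinct non-polar points, we join these points by an admissible arc and apply Lemma \ref{graft}.

If this is impossible, all nodes have the same class and we are in one of the cases \eqref{def}. So $\sigma=1/e$ with $e\in\{3,4\}$, and $F_\sigma$ has a single non-polar point $Q$ of this class. There is a covering $\psi:X\to F_\sigma$ of degree $e+1$ with the partition $(e,1)$ over each pole and $(2,2,1^{e-3})$ over $Q$. Indeed, one can take the permutations $(123),(234)$ for $e=3$, and the maps $t\mapsto2t$, $t\mapsto2t+1$ of $\mathbb Z/5$ for $e=4$. The surface $X$ has two exceptional points of angle $\sigma$ and two nodes $p,q$ of excess one.

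The preimage of the parallel through $Q$ is a connected graph with vertex set $\psi^{-1}(Q)$. Hence $p$ and $q$ are joined by an edge or, if $e=4$, by two edges meeting at the regular vertex $q_0$. This path develops to at most half of a parallel, so it is admissible. If $\Pi$ has two nodes, we graft along it $d-1$ times.

Assume finally that $\Pi$ has $w\geq4$ nodes of excess one. For $e=3$ the passport is hexagonal, so $e=4$. The faces of the above graph that contain the exceptional points are bounded by loops, and there is no loop at $q_0$. Hence a meridian segment joins $q_0$ to a regular point lying over a pole. Both ends of this segment have order $4$, and Lemma \ref{graft} creates the remaining $w-2$ nodes.

\subsection{Sufficiency of (B)}
Write $\alpha=\sigma+d_x$ and $\alpha'=1-\sigma+d_y$, where $0<\sigma<1$ and $d_x\geq d_y\geq0$ are integers. The number $D=d_x+d_y+w-1=2\delta-2$ is even, and
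\begin{equation}\label{xy}
d_x+d_y\leq D/2 .
\end{equation}
In particular, $w\geq1$. Choose a node of the largest excess $d$. If $d=1$, choose it outside the class of $u$ whenever this is possible.

Let $P\in S$ be a point of the class of $u$, and let $\rho$ be the rotation about $P$ through $2\pi\sigma$. Let $P_1\neq\pm P$ be a point of the class of the chosen node. Slit $S$ along a radial arc from $P$ to $P_1$ and along its image under $\rho$. The complement $W$ of the slits is a quadrilateral with corners $P,P_1,P,\rho P_1$. At each of the two corners $P$, identify the adjacent sides by $\rho$. We obtain a surface with points $x,y$ of angles $\sigma,1-\sigma$ and a point $p$ of angle $2$, in which $W$ is a window with corners $x,p,y,p$. The demand of $p$ is $d-1$, and the total demand is $D$.

The window $W$ contains a regular point of every class. It contains at least two of every class, unless the type is $(2,3,3)$ and $p$ and $u$ belong to the same class of order $3$.

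Assume first that $d-1\geq D/2$. Graft $d-1-D/2$ times along a diagonal $pp$ of $W$, then $d_x$ times along the side $px$ and $d_y$ times along the side $py$. The demand of $p$ becomes $w-d$. If it is positive, place another node at a point $q\in W$ and apply Lemma \ref{graft} to an arc $pq$ disjoint from the diagonal.

From now on, $d\leq D/2$. Assume that $d_x=d_y=0$. If $d\geq2$, place a largest of the other nodes at $q\in W$ and apply Lemma \ref{graft} to $pq$. If $d=1$, place two of the other nodes in $W$ and apply the lemma to an arc between them. By our choice of $p$, two suitable points are lacking only if the type is $(2,3,3)$ and all nodes and $u$ belong to one class of order $3$. In that case $\Pi$ is hexagonal.

It remains to consider the case $d_x\geq1$. The points $x$ and $y$ cannot be joined by an admissible arc, so we satisfy the demand of $y$ first, while keeping access to $x$. A \emph{fork} at a regular point $q$ is a pair of disjoint admissible arcs $qx,qy$ whose developments, starting from the same branch at $q$, meet only at their ends. At each stage one node will be called \emph{current}; initially it is $p$. We maintain the following property.

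\begin{itemize}
\item[$(*)$] The current node is joined to each of $x,y$ by an admissible arc. Moreover, every class contains a regular point that has a fork and is joined to the current node by an admissible arc disjoint from the fork.
\end{itemize}

Initially, $(*)$ is provided by $W$, and grafting along the side $py$ preserves it. We claim that if $q$ has a fork, then $(*)$ holds for $q$ after any positive number of graftings along $qy$.

The developments of $qx$ and $qy$ form a Jordan curve through two marked points $P,Q$, the images of $y,q$. It bounds two discs $U_1,U_2$. Let $Q'\neq P,Q$ be a marked point of the required class, say $Q'\in U_2$. Start from $x$ and follow the arc $xq$ almost up to $q$. Turn around $q$ through the sector that develops into $U_1$, and cross the bank of $qy$ that bounds this sector. Because the gluing is crosswise, we enter the copy of $U_2$ in the adjacent sheet. Continue inside this copy to the point $q'$ corresponding to $Q'$. The development of the resulting arc consists of a piece of the Jordan curve, a piece in $U_1$, and a piece in $U_2$, so it is simple. In the same copy of $U_2$, join $q'$ to the corners $y$ and $q$ by arcs disjoint from each other and from the last piece. This gives a fork at $q'$ and the required arc $q'q$. Since the arcs $qx$ and $qy$ survive, the claim follows.

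Now let $d_y$ and $D$ denote the current demand of $y$ and the current total demand. As long as $d_y\geq1$ and every unplaced node has excess smaller than $D/2$, we perform the following step. If the current node has demand zero, place a largest unplaced node at a point with a fork and make it current; an unplaced node exists by \eqref{xy}. Then graft once along the arc from $y$ to the current node. This step preserves $(*)$, inequality \eqref{xy}, and the property that all demands and all unplaced excesses are at most $D/2$.

When the process stops, there are two possibilities. If an unplaced node has excess $D/2$, place it at a point $q$ provided by $(*)$. Graft along the arcs from $q$ to $y$ and to the current node until these two points have demand zero. The demand of $q$ is still half of the total, and Lemma \ref{graft} applies to $qx$. Otherwise, $d_y=0$ and all unplaced excesses are smaller than $D/2$. Replace the current node as above if its demand is zero, and apply Lemma \ref{graft} to the arc joining it to $x$. This completes the proof of Part I. \qed

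\section{2-uniform graphs of dihedral type}\label{s6}

We first treat exceptional faces. Following the approach of \cite{boc,pz}, we regard a bundle of $m$ parallel edges as one edge of weight $m$.

\begin{proposition}\label{weights}
Let $r\geq5$, and let $\lambda,\mu$ be partitions of $s$ that together have exactly two parts $u,v$ not divisible by $r$. Let $d_1,\dots,d_m$ be positive integers with sum $w=\ell(\lambda)+\ell(\mu)-2$. Then there is a bicolored graph with vertex degrees $\lambda,\mu$ whose faces other than digons have degrees $2(d_1+1),\dots,2(d_m+1)$.
\end{proposition}

\begin{proof}
Lay the parts of $\lambda$ end to end along $[0,s]$, and do the same for $\mu$, so that $u$ comes first in its row and $v$ comes last in its row. The interior division points are congruent to $u$ modulo $r$ in the row of $u$, and to $0$ in the other row. So they are $w$ distinct points, and they cut $[0,s]$ into intervals of lengths $m_0,\dots,m_w$. The ends of all these intervals lie in two residue classes, whence
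\begin{equation}\label{gap}
m_j+m_{j+1}\geq r .
\end{equation}
To the $j$-th interval we assign an edge $E_j$ of weight $m_j$ joining the two parts that contain it. The weights at each vertex add up to the corresponding part. For $j\geq1$, the edge $E_j$ shares one vertex with $E_{j-1}$, and its other vertex does not belong to any earlier edge.

We draw these edges in order, keeping a \emph{current face} incident to the last edge drawn. After $E_0$ is drawn, this face has degree $2$. Ordinarily, we draw $E_j$ as a pendant edge inside the current face, which increases its degree by $2$. A new current face has to be started whenever $j$ belongs to
\[
J=\{d_1,\ d_1+d_2,\ \dots,\ d_1+\dots+d_{m-1}\}.
\]
If $j\in J$ and $m_j\geq2$, then, after drawing $E_j$, we replace it by two parallel edges sharing its weight. The digon between them becomes the current face.

If $j\in J$ and $m_j=1$, the ends of the $j$-th interval belong to different rows. So we can write $E_{j-1}=ab$, $E_j=ab'$, and $E_{j+1}=a'b'$. In this case we draw $E_j$ and $E_{j+1}$ together, as part of a path $a,b',a',b$ running alongside $E_{j-1}$ in the current face. We give its edges the weights $2$, $m_{j+1}-1$, $1$, and decrease the weight of $E_{j-1}$ by one. The sums at the vertices are unchanged. The degree of the old face increases by $2$, and the new quadrilateral becomes the current face. It is incident to $E_{j+1}$ and has the degree required after one step.

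An edge $E_i$ loses at most one unit of weight to each of its two neighbors, and if it loses any, then $m_i\geq r-1\geq4$ by \eqref{gap}. Thus it retains weight at least two, and can be doubled if necessary. All weights can therefore be chosen positive, and replacing weighted edges by bundles gives the required graph.
\end{proof}

\begin{proof}[Proof of Part II of Theorem \ref{t2}]
Since $\Pi_1$ and $\Pi_2$ consist of even parts, any realization has the form
\begin{equation}\label{quad}
f=-\frac{(\psi-1)^2}{4\psi}
\end{equation}
for a rational function $\psi$ (see \cite[Theorem 3.5]{pak}). The zeros and poles of $\psi$ halve $\Pi_3$.

Conversely, let $\lambda,\mu$ be the halves of $\Pi_3$. Counting the parts of $\Pi$ gives $w_1+w_2=\ell(\lambda)+\ell(\mu)-2$. Apply Proposition \ref{weights} to the excesses of the nodes of classes $1$ and $2$. The face permutation of the resulting graph is a product of two permutations with disjoint supports, one for each class. Hence there is a rational function $\psi$ with the partitions $\lambda,\mu$ over $0,\infty$, whose other critical points lie over $1$ and $-1$ and have as multiplicities the angles of the nodes of classes $1$ and $2$, respectively. Then \eqref{quad} realizes $\Pi$.
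\end{proof}

For Part III, we use the following case of \cite[Th\'eor\`eme 1.9]{gt}. A double pole of a quadratic differential has \emph{residue} $R$ if its leading term is $R\,dz^2/z^2$.

\begin{theorem}[Gendron--Tahar]\label{genta}
Let $u,v$ be positive odd integers, $e_1,\dots,e_m$ positive even integers, where $m\geq0$, and $\nu$ a partition of $s$ with $\gcd\nu=1$. Assume that $u+v+\sum e_j=2\ell(\nu)$. A quadratic differential on the sphere whose zeros and poles are points of orders $u-2,v-2,e_1,\dots,e_m$ and double poles with residues $\nu_j^2$ exists if and only if the following conditions hold:
\begin{enumerate}[label={\rm\arabic*)}]
\item $\max(u,v)\leq s$ if $s$ is odd, and $u+v\leq s$ if $s$ is even.
\item If $m=0$, then neither of the following occurs: $|u-v|=2$ and $\nu=(c,c,b^*)$; or $u=v\geq3$ and $\nu=(c,c',b^*)$ with $b=|c\pm c'|$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Part III of Theorem \ref{t2}]
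Set $\nu=\Pi_3/r$. If $f$ realizes $\Pi$, then $df^2/(r^2f(f-1))$ has double poles with residues $\nu_j^2$, and has order $a-2$ at the point corresponding to a part $a$ of $\Pi_1$ or $\Pi_2$. So the conditions are necessary by Theorem \ref{genta}.

Conversely, assume that they hold and that $u$ lies in $\Pi_1$. Counting the parts of $\Pi$ gives $u+v+2w_1+2w_2=2\ell(\nu)$. Theorem \ref{genta} provides a differential $\xi$ with residues $\nu_j^2$, with orders $u-2,v-2$ at points $x,y$, and with a zero $p_i$ of order $2w_i$ for each $i\in\{1,2\}$ such that $w_i>0$.

The double cover branched at $x,y$ is a sphere, on which $\sqrt\xi$ has only simple poles with integer residues. Hence $h=\exp\int_x\sqrt\xi$ is a rational function, and the deck involution takes it to $1/h$. So $\psi=(h+1/h)/2$ descends to a rational function with
\[
\frac{d\psi^2}{\psi^2-1}=\xi,\qquad\psi(x)=1 .
\]
Its poles have multiplicities $\nu_j$. The points $x,y$ lie over $\pm1$ and have multiplicities $u,v$. The point $p_i$ has multiplicity $2(w_i+1)$ if it lies over $\pm1$, and $w_i+1$ otherwise. All other points over $\pm1$ are double, and there are no further critical points. By parity, $\psi(y)=(-1)^s$.

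Near $p_i$, replace the local model $z^{2(w_i+1)}$ by $(z^{w_i+1}-\varepsilon)^2$ in the first case, and $z^{w_i+1}$ by $z^{w_i+1}+\varepsilon$ in the second. After this modification of the covering, $p_i$ has multiplicity $w_i+1$, and the values at the points $p_i$ are distinct and differ from $\pm1,\infty$.

Let $T_r$ be the Chebyshev polynomial. Since $r\geq5$, the Belyi function $g=(1-T_r)/2$ has at least two critical points over each of $0$ and $1$. Keeping $\pm1,\infty$ fixed, move $\psi(p_1)$ and $\psi(p_2)$ to critical points of $g$ over $0$ and $1$, respectively, and apply Lemma \ref{split}. Then $g\circ\psi$ has the required nodes. The point $x$ has class $1$. The point $y$ has class $1$ exactly when $n=rs$ is even, and the same is true of $v$. Thus $g\circ\psi$ realizes $\Pi$.
\end{proof}

\section{3-uniform graphs}\label{s7}

In this section, we prove Theorem \ref{t3}. We denote the exceptional points by $x,y,z$, where $x$ has order $2$, and write their angles as
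\[
\tfrac12+d_x,\qquad\sigma+d_y,\qquad\tau+d_z,
\]
where $0<\sigma,\tau<1$ and $d_x,d_y,d_z$ are integers. Since $n$ is odd, an exceptional part of order $4$ is odd. For $l=3$, we have $\sigma=\tau$ if the classes of $y,z$ differ, and $\sigma+\tau=1$ if they coincide.

\subsection{Triangles}
The mirrors of the Platonic solid bound a triangle with angles $\pi/2,\pi/3,\pi/l$ and, for $l=5$, also a Schwarz triangle with angles $\pi/2,\pi/3,2\pi/5$. Replacing a vertex by its antipode preserves the angle at this vertex and replaces the other two angles by their supplements. It follows that the mirrors bound a convex triangle with angles $\pi/2,\pi\sigma,\pi\tau$ whose vertices have the classes of $x,y,z$. Its double is a surface, which we denote by $T$.

There is also a convex triangle with the same classes and with angles $\pi/2$, $\pi(1-\sigma)$, $\pi(1-\tau)$. Remove it from the hemisphere that contains it and is bounded by the great circle through $y,z$. The double of what remains is a surface $T^+$, in which $x,y,z$ have angles $3/2,\sigma,\tau$.

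In both surfaces, the three sides are disjoint admissible arcs, and the complement of the sides $xy,xz$ is a window. Every other marked point is joined to $x$ by a geodesic segment, which is a radial arc. A segment from $x$ to an interior point of $yz$, together with its mirror image, is an admissible loop.

By \eqref{eu}, the degree of $T$ is $\frac N2(\sigma+\tau-\frac12)$, and that of $T^+$ is larger by $N/2$. Comparing these degrees with the exceptional parts, we see that $T^+$ has at least two regular points of every class. Likewise, $T$ has a regular point of every class, except in two cases, in which we call $T$ \emph{small}. In the first, $T$ has degree one. In the second, its passport is $((2,1),(2,1),(3),3)$, and only the class of $y,z$ has no regular point.

\subsection{Flips}
Let $y$ be a point of angle $\sigma<1$, joined to a point $p$ by a radial arc. Glue in the football $F_{1-\sigma}$ along this arc, with one pole at $y$. Then $y$ becomes regular and the angle of $p$ increases by one. The other pole has angle $1-\sigma$ and the class opposite to that of $y$, and it takes over the name $y$. We call this operation a \emph{flip} of $y$ along $yp$.

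\begin{lemma}\label{flip}
Assume that $x$ has order $2$ and angle $1/2$, and is joined to $p$ by a radial arc. Consider an integer $b\geq1$, a list of nodes of total excess $w'$, and an integer $c$ with $0\leq c\leq b+w'$. Then one can raise the angle of $p$ by $b$, create the given nodes, and replace $x$ by a point of the same class and of angle $1/2+c$.
\end{lemma}

\begin{proof}
We satisfy the demands one unit at a time, first that of $p$ and then those of the nodes in turn. Each step uses a radial arc from $x$ to the point being treated. The first $b+w'-c$ steps are flips of $x$, which preserve its class and angle. The last $c$ steps are graftings.

After each step, $x$ is a pole of a copy of $F_{1/2}$ or $F_1$ slit along one radial arc. A homeomorphism preserving the parallels straightens this slit. So $x$ is joined to every non-polar marked point of this copy by a radial arc that does not cross the slit. By \eqref{def}, there are at least two such points in every class. Hence we can either continue with the same point or place the next node.
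\end{proof}

\subsection{Proof of Theorem \ref{t3}}
By Lemma \ref{hex}, we may assume that $\Pi$ is not hexagonal. We may also assume that $d_y\geq d_z$.

\emph{Case 1: $d_x>d_y-d_z+w$.} If $d_x-w+d_y+d_z$ is even, start with $T$ and set $e=d_x-w$. Otherwise, start with $T^+$ and set $e=d_x-w-1$. Then $e\geq d_y-d_z$, and $e+d_y+d_z$ is even. If $e\leq d_y+d_z$, graft along the sides $xy,xz,yz$, respectively,
\[
\frac{e+d_y-d_z}2,\qquad\frac{e-d_y+d_z}2,\qquad\frac{d_y+d_z-e}2
\]
times. Otherwise, graft $d_y$ times along $xy$, $d_z$ times along $xz$, and $(e-d_y-d_z)/2$ times along the loop at $x$. Now $y,z$ have the required angles and $x$ has demand $w$. Moreover, $x$ is joined by an admissible arc to a regular point of any given class: in a sheet with corner $x$ if $e\geq1$, and in $T^+$ if $e=0$. If $w\geq1$, Lemma \ref{graft} with $b=w$ completes the construction.

\emph{Case 2: $d_x\leq d_y-d_z+w$.} Start with $T$ and graft $d_z$ times along $yz$. If $d_y>d_z$, apply Lemma \ref{flip} to the side $xy$, with $b=d_y-d_z$ and $c=d_x$. So let $d_y=d_z$. If $w=0$, we are done. Otherwise, by Lemma \ref{flip}, it suffices to join $x$ by a radial arc to a regular point of the class of some node. This is possible if $T$ contains such a point.

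It is also possible if $T$ is small and $d_z\geq1$. Indeed, in this case one of $y,z$, say $y$, is at distance less than $\pi/2$ from $x$. The triangle lies in a closed lune $L$ of angle $\pi/2$ with vertex $x$. A radial arc can cross the side $yz$ near $y$, enter the adjacent sheet, and leave $L$ at once across the meridian of $y$. It can then reach any point outside $L$ whose distance from $x$ belongs to $[\pi/2,\pi)$. Every class contains such a point, since $\Gamma$ contains a half-turn about $x$ and a half-turn taking $x$ to its antipode.

We are left with the following situation: $T$ is small, $d_y=d_z=0$, $d_x\leq w$, $w\geq1$, and, if $T$ has degree three, all nodes have the class of $y,z$. Choose a node of the largest excess $d$ and call it the first node. Name the points so that $y$ has order $3$ and angle $1/3$, and so that, if $l=3$ and the first node has order $3$, the point $y$ has the class of this node.

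Let $T'$ be the doubled convex triangle whose data differ from those of $T$ only in that $y$ has angle $2/3$ and the opposite class. It contains a regular point $p$ of the class of the first node. Indeed, either $T'$ is not small, or it has degree three and its only class without regular points is the class of order $3$ opposite to that of $y$ in $T$.

(a) \emph{Assume that $d_x<w$, and that $d\geq2$ or $w=1$.} In $T'$, flip $y$ along the geodesic segment $yp$. If $w=1$, we are done. Otherwise, apply Lemma \ref{flip} to the segment $xp$, with $b=d-1$ and $c=d_x$.

If (a) does not hold, then either $d_x=w$, or $d=1$ and $w\geq2$. We split this into three further cases.

(b) \emph{Assume that $d_x\geq1$ and $d_x+w$ is odd.} Then $d=1$. Start with $T^+$, where $x$ has demand $d_x-1$. If $d_x\geq2$, apply Lemma \ref{graft} to an arc from $x$ to a regular point. If $d_x=1$, apply it to an arc between two regular points in the window of $T^+$.

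(c) \emph{Assume that $d_x\geq1$ and $d_x+w$ is even.} In $T$, flip $y$ along the side $yx$. In the attached football $F_{2/3}$, place the first node at a non-polar point $p$, and flip the new point $y$ along a radial arc to $p$. Now $y$ has its original class and angle, and the angles of $x$ and $p$ have increased by one. Cut $F_{2/3}$ along a line from pole to pole that meets each parallel once, contains the second slit, and avoids the first. This gives a window whose corners include $x$, $p$, and the original point $y$, which is now regular.

If $w=1$, we are done. If $d_x\geq2$, apply Lemma \ref{graft} to an arc in the window from $x$ to $p$ when $d\geq2$, or from $x$ to another regular point when $d=1$. In the remaining case, $d_x=1$, $w\geq3$, and $d=1$. We place two more nodes in the window and apply the lemma to an arc between them. To see that there is room, note that $F_{2/3}$ has at least four non-polar points of every class, except for the classes of order $3$ when $l=3$, where it has two. If $p$ occupies one of these two, then the original point $y$ has the same class and can be used as well.

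(d) \emph{Assume that $d_x=0$, $d=1$, and $w\geq2$.} If $l=3$ and all nodes belong to one class of order $3$, then $\Pi$ is hexagonal. So this is not the case, and $T$ has degree one.

Suppose that some node has order $2$. In $T^+$, glue in $F_{1/2}$ along a radial arc from $x$ to a regular point of the class of another node. Both ends become nodes of excess one, and the other pole of the football is a new point $x$ of angle $1/2$. Lemma \ref{flip}, applied in this football, creates the remaining nodes.

Suppose finally that no node has order $2$. Choose a second node, of a different class from the first if $l=3$. If it has order $3$, flip $y$ along $yp$ in $T'$, as in (a). The original point $y$ of $T'$ becomes a regular point of the class of the second node. It is joined to $x$ by the side $xy$, which can be made disjoint from $yp$ by pushing the two arcs into different halves of $T'$. Lemma \ref{flip} completes the construction. If the second node has order $l\geq4$, we argue in the same way with $z$ in place of $y$, starting from the doubled triangle with angles $1/2,1/3,1-1/l$, which is not small. \qed

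\section{Further directions}\label{s8}

Our results do not settle \cite[Problem 8.1]{pak} for the three smallest dihedral types. For uniform passports of type $(2,2,3)$, Cases 1 and 2 in Section \ref{s4} remain valid, so the only open case is the one where a class of order $2$ has total excess at least $s$. It includes Eulerian triangulations, and here the conditions of Theorem \ref{t1} are not sufficient. For example, the passport
\[
((6,4^4,2),(2^{12}),(3^8),24)
\]
satisfies them with $s=4$. Its vertex angles even split into three partitions $(3,1)$, $(2,2)$, $(2,2)$ of $s$, as required by \cite[Theorem 1.1]{pak}. However, it is also $2$-uniform of type $(4,2,3)$, with $\alpha=3/2$, $\alpha'=1/2$, and $\delta=1$. So it is not realizable, by Theorem \ref{t2}.

\begin{problem}
Describe the realizable uniform passports of type $(2,2,3)$, and the realizable $2$-uniform passports of types $(2,2,2)$, $(2,2,3)$, and $(2,2,4)$.
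\end{problem}

For each of these three types, the answer must involve arithmetic conditions on $n$, since each contains infinite series of passports of self-coverings of the Euclidean orbifolds with signatures $\{2,3,6\}$ or $\{2,4,4\}$ (see \cite{pp}). Theorems \ref{t1} and \ref{t2} show that among the remaining types such conditions appear only for $(2,3,3)$.

\end{document}
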